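\documentclass{amsart}

\usepackage{amsmath, amssymb, array}
\usepackage[colorlinks = true, citecolor = blue, urlcolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\pL{\mathsf{L}}
\def\pR{\mathsf{R}}
\def\pU{\mathsf{U}}
\def\pD{\mathsf{D}}
\def\pV{\mathsf{V}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{K\"unneth Formulae for Rips Complexes of Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Rips persistence of a product with the maximum metric is given by a K\"unneth formula, but the analogous formula for the Euclidean product metric is false in general. We prove that for tori it is true up to an explicit scale, in all homological dimensions: the Rips filtration of a rectangular flat torus is homotopy equivalent to the tensor product of the Rips filtrations of its circles. For $\R^N/\Z^N$ the formula holds up to the scale $1/\sqrt5$, where a five-point configuration breaks it, and we find the correction. We also give a handle decomposition for the Rips complexes of every flat torus up to its injectivity radius. As applications we prove the conjecture that Rips complexes of torus grids are $3$-spheres for infinitely many parameters, and we compute Euclidean barcodes of quasiperiodic sliding window embeddings.
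\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Persistent homology summarizes a metric space $X$ through its Rips complexes $R_\epsilon(X)$, whose simplices are the finite subsets of diameter less than $\epsilon$. To interpret such a summary one has to know what it looks like for model spaces. Adamaszek and Adams \cite{AA} settled the case of the circle. The next model is the torus, which is the shape traced out by the sliding windows of a quasiperiodic signal \cite{GP2}.

Gakhar and Perea \cite{GP} approached such spaces through their factors. They proved K\"unneth formulae for two products of filtrations, the categorical product and the tensor product. The first one computes the Rips persistence of a product with the maximum metric. For the Euclidean metric, which is the one their data carry, it gives only an approximation. The tensor product is the natural candidate for an exact answer, but Carlsson and Filippenko \cite{CF} showed that it is already wrong for the vertices of a cube. The problem of finding the Rips complexes of flat tori is posed in \cite[Section 10]{AA} and in \cite{FW}. According to \cite{AABFS}, their homotopy type has been known only at small scales, where it is the torus itself. We show that for tori the tensor product is correct far beyond those scales, and we identify what makes it fail.

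Let $N\ge2$, and let $T=X_1\times\dots\times X_N$ be a product of geodesic circles of lengths $L_1\le\dots\le L_N$, with the $\ell^p$ product metric. For $p=2$ this is a rectangular flat torus. Taking products in the category of simplicial complexes, put
\begin{equation}\label{eq:tensor}
B_\epsilon(T):=\bigcup_{\|a\|_p\le\epsilon}R_{a_1}(X_1)\times\dots\times R_{a_N}(X_N)\;\subset\;R_\epsilon(T).
\end{equation}
For $p<\infty$, and in the variable $\epsilon^p$, this is the tensor product of the Rips filtrations of the factors. Two scales will matter:
\[
\epsilon_3:=\tfrac13\|(L_1,L_2)\|_p\qquad\text{and}\qquad\epsilon_5:=\tfrac15\|(L_1,2L_2)\|_p .
\]
They are the diameters of the triangle $\{(k/3,k/3)\}$ and of the pentagon $\{(k/5,2k/5)\}$ in $X_1\times X_2$, with coordinates measured in full turns. By attaching a \emph{$k$-handle} we mean attaching $(S^1)^N\times D^k$ along $(S^1)^N\times S^{k-1}$.

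\begin{theorem}\label{thm:kunneth}
Let $T$ be as above.
\begin{enumerate}
\item Suppose that $p\ge2$, or that $N=2$, or that $p=1$ and all lengths are equal. Then the inclusion $B_\epsilon(T)\subset R_\epsilon(T)$ is a homotopy equivalence for all $0<\epsilon\le\min\{\epsilon_3,\epsilon_5\}$.
\item If $\epsilon_5<\epsilon\le\epsilon_3$, the inclusion is not a homotopy equivalence. If moreover $N=2$, or $p=2$ and all lengths are equal, then $R_\epsilon(T)$ is homotopy equivalent to $B_\epsilon(T)$ with $N(N-1)$ $4$-handles attached.
\end{enumerate}
\end{theorem}

For the flat torus $\R^N/\Z^N$ the two scales are $\epsilon_5=1/\sqrt5\approx0.447$ and $\epsilon_3=\sqrt2/3\approx0.471$, and the injectivity radius is $1/2$. The first part gives a closed formula.

\begin{corollary}\label{cor:wedge}
Let $\frac13<\epsilon\le\frac1{\sqrt5}$, and define $l$ by $\frac{l}{2l+1}<\epsilon\le\frac{l+1}{2l+3}$. Then the Rips complex of the flat torus is a wedge of spheres:
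\[
R_\epsilon(\R^N/\Z^N)\;\simeq\;\bigvee_{k=2}^N\big(S^{k+1}\big)^{\vee (k-1)\binom Nk}\;\vee\;\bigvee_{j=0}^{N-1}\big(S^{2l+1+j}\big)^{\vee N\binom{N-1}j}.
\]
For the $\ell^1$ metric the same formula holds when $\frac13<\epsilon<\frac12$, and it holds without the second wedge when $\frac12\le\epsilon\le\frac35$.
\end{corollary}

Our second theorem applies to arbitrary lattices $\Lambda\subset\R^N$, and reaches the injectivity radius. For an antisymmetric function $\delta$ of two variables write $d\delta(s,t,u)=\delta(s,t)+\delta(t,u)+\delta(u,s)$. A \emph{pattern} is a finite nonempty set $S$ with an alternating $2$-cocycle $\omega:S^3\to\Lambda$ such that $\omega(s,t,\cdot)\ne0$ whenever $s\ne t$. Its \emph{birth scale} is the value of a convex program:
\[
\rho(\omega):=\min\Big\{\max_{s,t}\|\delta(s,t)\|\;\Big|\;\delta:S^2\to\R^N\text{ antisymmetric},\ d\delta=\omega\Big\}.
\]

\begin{theorem}\label{thm:handles}
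Give $\R^N/\Lambda$ the metric induced by any norm, and let $\iota$ be half the length of a shortest nonzero vector of $\Lambda$. For $0<\epsilon\le\iota$, the complex $R_\epsilon(\R^N/\Lambda)$ is homotopy equivalent to a space built by attaching, in order of $|S|$, one $(|S|-1)$-handle for each isomorphism class of patterns with $\rho(\omega)<\epsilon$. There are finitely many handles if $\epsilon<\iota$. For $\epsilon<\epsilon'\le\iota$, the inclusion $R_\epsilon\subset R_{\epsilon'}$ is a homotopy equivalence if no birth scale lies in $[\epsilon,\epsilon')$.
\end{theorem}

The method also applies to two kinds of tori that arise in computations. Let $T_{n,n}$ be the $n\times n$ torus grid with its graph metric, and let $\mathrm{VR}(T_{n,n};k)$ be the complex of its subsets of diameter at most $k$. Adams, Adetowubo, Barriga-Acosta, Feng and Sterling \cite{AABFS} conjectured that this is a homotopy $3$-sphere for a countable family of pairs $(n,k)$, and proved it for $(7,4)$.

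\begin{theorem}\label{thm:grid}
If $n/2<k<3n/5$, then $\mathrm{VR}(T_{n,n};k)\simeq S^3$.
\end{theorem}

The other kind is the \emph{Clifford torus} $T\subset\C^N$, a product of round circles of radii $r_1\le\dots\le r_N$ with the Euclidean distance of $\C^N$. Define $B_\epsilon(T)$ by (\ref{eq:tensor}), with $p=2$ and the chordal metric on each circle.

\begin{theorem}\label{thm:clifford}
For a Clifford torus, $B_\epsilon(T)\subset R_\epsilon(T)$ is a homotopy equivalence when $\epsilon^2\le2r_1^2+2r_2^2$. If $N=2$ and $r_1=r_2=1$, it is one for all $\epsilon\le\sqrt5$, and it is not one for $\sqrt5<\epsilon\le4/\sqrt3$.
\end{theorem}

Table \ref{table} shows the outcome for the three standard $2$-tori. In the second and third columns, infinitely many homotopy types occur.

\begin{table}[!htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|}
\hline
$R_\epsilon(T)$ & flat $\R^2/\Z^2$ & $\R^2/\Z^2$ with $\ell^1$ & unit Clifford\\
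\hline
$S^1\times S^1$ & $(0,\frac13]$ & $(0,\frac13]$ & $(0,\sqrt3]$\\
\hline
$S^3\vee(S^{2l+1}\vee S^{2l+2})^{\vee2}$ & $(\frac13,\frac1{\sqrt5}]$ & $(\frac13,\frac12)$ & $(\sqrt3,2)$\\
\hline
$S^3$ & & $[\frac12,\frac35]$ & $[2,\sqrt5]$\\
\hline
$B_\epsilon(T)$ with two $4$-handles & $(\frac1{\sqrt5},\frac{\sqrt2}3]$ & $(\frac35,\frac23]$ & \\
\hline
\end{tabular}
\caption{Homotopy types and the scales at which they occur. The integer $l$ is determined by $R_\epsilon(X_1)\simeq S^{2l+1}$.}
\label{table}
\end{table}

\subsection{Sketch of proof}
A simplex of $R_\epsilon(T)$ \emph{winds} in a coordinate if its projection to that circle does not fit in a half circle. A coordinate in which it does not wind can be contracted. It follows that, for $\epsilon\le\epsilon_3$, the simplices which wind at most once account exactly for the tensor product.

The difficulty lies in the simplices that wind twice. These appear before $\epsilon_5$, and they include local minima of the diameter. An example in $\R^2/\Z^2$ is the set $\{(\pm a,0),(0,\pm a)\}$ with $a=1/(2+\sqrt2)$, of diameter $\sqrt2-1$. So one cannot hope to remove them by decreasing diameters.

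We show instead that, up to the scale $\epsilon_3$, such a simplex has one of only two combinatorial shapes: a cross or a pentagon. Crosses cancel in pairs, by adding or deleting a point at the center. Pentagons first appear at $\epsilon_5$, and they are the $4$-handles.

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects tools from homotopy theory and facts about finite subsets of the circle. Section \ref{sec:products} classifies the simplices that wind twice and computes the tensor product. Theorem \ref{thm:handles} is proved in Section \ref{sec:handles}, and Theorem \ref{thm:kunneth} in Section \ref{sec:kunneth}. Section \ref{sec:applications} contains the proofs of the remaining statements and the barcode computations.

\subsection{Related work}
Carlsson and Filippenko \cite{CF} proved that, for finite spaces with the sum metric, the tensor product gives the correct persistent homology in dimensions $0$ and $1$ and surjects onto it in dimension $2$. Mili\'cevi\'c \cite{Mil} proved K\"unneth theorems for $\ell^p$ tensor products of persistence modules and used them to approximate Rips persistence. Virk \cite{Virk} detected higher homology created by closed geodesics. M\'emoli and Wang \cite{MW} showed that a Rips filtration changes only at stationary values of the diameter; their criterion does not identify the change.

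Several ingredients have precedents. Contracting a coordinate is Hausmann's crushing \cite{Hau}. The decomposition of a subset of the circle into an odd number of clusters was used by Moy \cite{Moy} to obtain a cell structure, which corresponds to the case $N=1$ of Theorem \ref{thm:handles}. Cancellation by cone points is in the spirit of Zaremsky's Morse theory \cite{Zar}. Barycenter maps to spheres are used in \cite{ABF}. The pentagon is the perfect Lee code of \cite{GW}. That the $3$-sphere should arise from its genus one Heegaard splitting was predicted in \cite{AABFS}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Homotopy-theoretic tools}
We identify complexes with their realizations, and \emph{equivalence} means homotopy equivalence. We use freely the gluing lemma for pushouts, and the fact that a well-ordered composition of inclusions of CW complexes which are equivalences is an equivalence. The next lemma is standard \cite[Section 4.G]{Hat}.

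\begin{lemma}\label{lem:cover}
Let $f:M\to M'$ be a map of CW complexes, covered by subcomplexes $M_\alpha$ and $M'_\alpha$ with $f(M_\alpha)\subset M'_\alpha$. If $f$ restricts to an equivalence between all corresponding finite intersections, then $f$ is an equivalence.
\end{lemma}

\begin{theorem}[{\cite[Theorem 7.4]{AA}}]\label{thm:circle}
For the geodesic circle of length $1$ we have $R_\epsilon(S^1)\simeq S^{2l+1}$ when $\frac l{2l+1}<\epsilon\le\frac{l+1}{2l+3}$. The inclusion between two scales in one such interval is an equivalence.
\end{theorem}

Passing to the union shows that $R_{1/2}(S^1)$ is contractible. At larger scales the complex is a full simplex.

We will make simplices rigid by labelling their vertices. For a finite set $S$, let $\Delta^S$ be the simplex with vertex set $S$.

\begin{lemma}\label{lem:straighten}
Let $V_s$, $s\in S$, be convex subsets of Euclidean space, and let $E$ be a flag complex on $\bigsqcup_s\{s\}\times V_s$. Suppose that, for all $s,t$, the pairs of adjacent or equal vertices form a convex, relatively open subset of $V_s\times V_t$. Suppose also that some simplex carries all the labels $s\in S$. Then for each subcomplex $A\subset\Delta^S$, the label map from the preimage $E_A\subset E$ to $A$ is an equivalence.
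\end{lemma}

\begin{proof}
A simplex $\{(s,v_s)\}_{s\in S}$ gives a section of the label map. By convexity, $f_\theta(s,v)=(s,(1-\theta)v+\theta v_s)$ is a simplicial self-map of $E_A$ for $0\le\theta\le1$. By openness and compactness, $f_\theta$ and $f_{\theta'}$ are contiguous on any given finite subcomplex once $|\theta-\theta'|$ is small enough. So the section is surjective, and hence bijective, on components and on all homotopy groups.
\end{proof}

\subsection{Finite subsets of the circle}
Write $S^1=\R/\Z$, with distance $|x-x'|\le\frac12$. Let $\delta(x,x')\in[-\frac12,\frac12]$ be a lift of $x'-x$. An antipodal pair is called a \emph{tie}, and for these we set $\delta(x,x+\frac12)=\frac12=-\delta(x+\frac12,x)$ when $x\in[0,\frac12)$. Then $\omega=d\delta$ takes values in $\{-1,0,1\}$. A triple with $\omega\ne0$ is \emph{cyclic}. Its three distances add up to $1$, and its convex hull in $\C$ contains the origin.

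Shrinking $[0,1)$ slightly towards $0$ removes the ties from a given finite set without changing $\omega$. So in proving combinatorial statements about finite sets we may assume there are no ties. In that case a triple is cyclic exactly when the antipode of one of its points lies in the short arc between the other two.

Let $P$ be a finite family of points of $S^1$, possibly with repetitions. We say that $P$ \emph{winds} if it contains a cyclic triple. Two members are \emph{twins} if no cyclic triple in $P$ contains both.

\begin{lemma}\label{lem:clusters}
\begin{enumerate}
\item Being twins is an equivalence relation. Its classes, called \emph{clusters}, are odd in number, say $m$. They can be numbered by $\Z_m$, uniquely up to rotation, so that $\omega$ is pulled back from the regular polygon $k\mapsto k/m$.
\item Let $m\ge3$ and let $C$ be a cluster. There are $\pL,\pR\in P\smallsetminus C$ and a choice of origin such that $\pL=-a$, $\pR=a$ and $P\subset[-a,a]$, with $\frac14\le a<\frac12$, and such that the following holds. The set $I=\{x:\omega(\pL,x,\pR)\ne0\}$ is an arc around $0$ with endpoints $\pm(\frac12-a)$, and $C=P\cap I$. Replacing $C$ by any nonempty finite family in $I$ changes neither the other clusters, nor $I$, nor the values of $\omega$ on clusters.
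\end{enumerate}
\end{lemma}

\begin{proof}
Walk around the circle, recording the maximal runs of points of $P$ and of antipodes of points of $P$. Two points are twins exactly when they lie in the same run. The two kinds of runs alternate and the half turn exchanges them. Hence $m$ is odd, and the runs are arranged as for a regular $m$-gon. The numbering is unique up to rotation because, for $m\ge3$, cluster $k+1$ is the only one for which $\omega(k,k+1,\cdot)$ takes the value $1$ exactly once.

For (2), let $\pL$ and $\pR$ be the points whose antipodes are next to the run $C$. Then $I$ is the arc between these antipodes, and the opposite arc is the gap of $P$ between $\pR$ and $\pL$. So new points in $I$, and their antipodes, split no run.
\end{proof}

We call $I$ the \emph{territory} of $C$, and $\pL,\pR$ its \emph{guards}. Note that $\pm a\notin I$. Note also that the distance from a point of $I$ to a point of $[-a,a]$ is the absolute value of the difference of their coordinates.

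\section{Products of Circles}\label{sec:products}

Put $\T^N=(S^1)^N$, and $|p-q|=(|p_1-q_1|,\dots,|p_N-q_N|)$ for $p,q\in\T^N$. We treat all our metrics at once by fixing a relatively open set $W\subset[0,\frac12]^N$ that contains $0$ and is closed under decreasing coordinates. Two points are \emph{adjacent} if $|p-q|\in W$. Let $K=K(W)$ be the resulting flag complex, and let
\[
B=B(W):=\{\sigma\in K\;:\;(\diam\sigma_1,\dots,\diam\sigma_N)\in W\},
\]
where $\sigma_i$ is the $i$-th projection. For $W=\{s:\|(L_is_i)_i\|_p<\epsilon\}$ these are $R_\epsilon(T)$ and $B_\epsilon(T)$. We speak of $i$-cyclic triples, $i$-clusters and winding in the coordinate $i$.

\begin{definition}
The set $W$ is \emph{admissible} if there are no $u,v,w\in W$ and $i\ne j$ with $u_i+v_i+w_i\ge1$ and $u_j+v_j+w_j\ge1$.
\end{definition}

If $W$ is admissible, then no triangle of $K$ is cyclic in two coordinates. A convex $W$ is admissible exactly when it contains none of the vectors $(e_i+e_j)/3$. For the $\ell^p$ metric this says that $\epsilon\le\epsilon_3$.

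\subsection{Crosses and pentagons}
Consider two of the coordinates, called $x$ and $y$, and a finite set $\sigma$ that winds in both.

\begin{definition}
The set $\sigma$ is a \emph{cross} if $\sigma=C\cup C'$ for an $x$-cluster $C$ and a $y$-cluster $C'$. It is a \emph{pentagon} if it has five $x$-clusters, these are also its $y$-clusters, and they can be numbered by $\Z_5$ so that the $x$-cyclic triples of clusters are the $\{k-2,k,k+2\}$ and the $y$-cyclic ones are the $\{k-1,k,k+1\}$.
\end{definition}

The clusters $C,C'$ of a cross are unique. Indeed, suppose $\sigma=C_1\cup C_1'$ with $C_1\ne C$. A point of a third $x$-cluster shows that $C_1'=C'$, and then $\sigma\smallsetminus C'\subset C\cap C_1=\emptyset$, which is absurd. Twins remain twins in a subset. So a subset $\sigma'$ of a cross that still winds in both coordinates is a cross, and its two clusters contain $C\cap\sigma'$ and $C'\cap\sigma'$.

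\begin{prop}\label{prop:dichotomy}
If $\sigma$ winds in $x$ and in $y$, and no triple is cyclic in both, then $\sigma$ is a cross or a pentagon.
\end{prop}

\begin{proof}
Assume there are no ties. We use the following observation twice.

$(\ast)$ Suppose $a,b,c$ lie in distinct $x$-clusters and are not $x$-cyclic, with $b$ in the middle. Choose $d,e\in\sigma$ so that $\{a,b,d\}$ and $\{b,c,e\}$ are $x$-cyclic. Then $a,b,c,d,e$ are arranged in $x$ like a regular pentagon, with cyclic triples $abd$, $acd$, $bce$, $ace$ and $bde$.

Suppose $\sigma$ is not a cross. View its points as the edges of a bipartite graph between the $x$-clusters and the $y$-clusters. Each side has at least three vertices, so no two vertices cover all the edges. By K\"onig's theorem there are points $a,b,c$ in distinct $x$-clusters and in distinct $y$-clusters. This triple is not cyclic in some coordinate, say $x$. Apply $(\ast)$.

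One of the five $x$-cyclic triples lies in three distinct $y$-clusters. Indeed, if $d$ is not a $y$-twin of $a$, then $abd$ or $acd$ does. If $e$ is not a $y$-twin of $c$, then $bce$ or $ace$ does. Otherwise $bde$ does. That triple is not $y$-cyclic, so we may apply $(\ast)$ to it in the coordinate $y$. We obtain a five-point set $P$ that has five $y$-clusters and winds in $x$.

Suppose $P$ has three $x$-clusters. If their sizes are $3,1,1$, take a $y$-cyclic triple containing the two singletons. If their sizes are $2,2,1$, the three $y$-cyclic triples through the singleton define a path on the other four points, and some edge of this path joins the two remaining clusters. In either case a triple is cyclic in both coordinates. So $P$ has five $x$-clusters. Its five $x$-cyclic triples are then exactly the triples that are not $y$-cyclic, so $P=\{p_k\}_{k\in\Z_5}$ is a pentagon.

The antipodes of the $x$-coordinates of $P$ cut the circle into five arcs, each containing one point $p_k$. For $s\in\sigma$ let $\xi(s)\in\Z_5$ be the index of the arc that contains $s$. Define $\eta(s)$ in the same way using $y$. We claim that $\xi(s)=\eta(s)$. If not, then by symmetry $\xi(s)=0$ and $\eta(s)\in\{1,2\}$. In the first case $\{s,p_2,p_3\}$ is cyclic in both coordinates, and in the second case $\{s,p_1,p_3\}$ is. This proves the claim.

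Replacing $p_k$ by another point with label $k$ therefore gives a new pentagon. In each coordinate this moves one cut point between two neighboring points of $P$. So it changes $\xi(s)$ by $0$ or $\pm1$, and $\eta(s)$ by $0$ or $\pm2$. As the two labels still agree, neither changes. Hence every choice of one point with each label is a pentagon, and it defines the same labels.

This determines the triples with three distinct labels. If $s,s'$ have the same label and $t$ has a different one, choose a pentagon through $s$ and $t$. In each coordinate $s$ and $s'$ lie in the same one of its arcs, so $\{s,s',t\}$ is not cyclic. Three points in one arc are not cyclic either. Thus $\sigma$ is a pentagon.
\end{proof}

For admissible $W$, let $K'\subset K$ be the subcomplex of simplices that are not pentagons in any pair of coordinates.

\begin{lemma}\label{lem:pentagon}
Let $W$ be admissible, and let $\sigma\in K$ be a pentagon in the coordinates $i,j$. Then $\sigma$ has no ties in these coordinates. If $W$ is convex, it contains $(e_i+2e_j)/5$ and $(2e_i+e_j)/5$.
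\end{lemma}

\begin{proof}
Two points of one cluster are not antipodal, by Lemma \ref{lem:clusters}(2). Two points of distinct clusters lie in a $j$-cyclic triple. If they were antipodal in the coordinate $i$, then the distances in this triple would add up to $1$ in both coordinates, against admissibility. The same holds with $i$ and $j$ exchanged.

Choose a point in each cluster. Along the cycle $0,1,2,3,4$ the distances in the two coordinates add up to $(1,2)$, and along $0,2,4,1,3$ they add up to $(2,1)$. Now take averages.
\end{proof}

\subsection{The tensor product}
Let $W$ be admissible, let $M$ be $B$ or $K'$, and let $\Omega\subset\{1,\dots,N\}$. Write $M(\T^\Omega)$ for the corresponding complex of the coordinate subtorus $\T^\Omega$. Let $M^\Omega\subset M$ consist of the simplices that do not wind outside $\Omega$, and let $\partial M$ consist of those that do not wind in all $N$ coordinates. Let $K_i$ be the complex of the $i$-th circle, and let $A_i\subset K_i$ consist of the simplices that do not wind.

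A cyclic triple has diameter at least $\frac13$. So by admissibility no simplex of $B$ winds twice, and in particular $B\subset K'$.

\begin{prop}\label{prop:reduction}
Let $W$ be admissible.
\begin{enumerate}
\item Each $A_j$ is equivalent to $S^1$, and the projections define an equivalence $M^\Omega\to M(\T^\Omega)\times\prod_{j\notin\Omega}A_j$.
\item The projections define an equivalence, natural in $W$,
\[
B\longrightarrow\bigcup_{i=1}^NA_1\times\dots\times A_{i-1}\times K_i\times A_{i+1}\times\dots\times A_N .
\]
\item If $\partial K'(\T^\Omega)\subset K'(\T^\Omega)$ is an equivalence whenever $|\Omega|\ge2$, then so is $B\subset K'$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a closed arc \emph{tame} if $\omega$ vanishes on it. A finite set that does not wind lies in a tame arc, and a nonempty intersection of tame arcs is a tame arc. Given tame arcs $J_j$ for $j\notin\Omega$, contract each one linearly to a point. This increases no distance in any coordinate. So it defines simplicial self-maps of the restriction of $M$ to $\T^\Omega\times\prod J_j$. Since $W$ is open, the maps at nearby times are contiguous on any finite subcomplex. Hence this restriction is equivalent to $M(\T^\Omega)$ by projection. In particular the restriction of $K_j$ to a tame arc is contractible.

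Now (1) follows from Lemma \ref{lem:cover}. For the first statement, apply that lemma to the inclusion $R_\epsilon(S^1)\subset A_j$ with $\epsilon$ small.

For (2), note that $B$ is the union of the $B^{\{i\}}$, any two of which meet in $B^\emptyset$.

For (3), use induction on $N$; for $N\le1$ we have $B=K'$. By (1) and induction, $B^\Omega\subset(K')^\Omega$ is an equivalence for each proper subset $\Omega$. By Lemma \ref{lem:cover}, so is $B=\partial B\subset\partial K'$.
\end{proof}

\section{A Handle Decomposition for Flat Tori}\label{sec:handles}

Let $\Lambda\subset\R^N$ be a lattice, and let $V=-V$ be an open convex neighborhood of $0$ with $2V\cap\Lambda=\{0\}$. Let $K_V$ be the flag complex on $\R^N/\Lambda$ in which $p,q$ are adjacent if $q-p$ has a lift $\delta(p,q)\in V$. This lift is unique. For a ball of radius $\epsilon\le\iota$ we recover the Rips complex.

On each simplex $\sigma$ we have the $\Lambda$-valued cocycle $d\delta$. Put $p,q\in\sigma$ in the same \emph{class} if $d\delta(p,q,s)=0$ for all $s\in\sigma$. By the cocycle identity this is an equivalence relation, and $d\delta$ descends to a pattern on the set of classes. A pattern $(S,\omega)$ occurs in this way exactly when $\omega=d\delta$ for some antisymmetric $\delta:S^2\to V$. Indeed, given such a $\delta$, take the points $\delta(s_0,s)$ modulo $\Lambda$ for a fixed $s_0\in S$.

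\begin{lemma}\label{lem:handle}
Let $\Sigma\ne\emptyset$ be the set of simplices of $K_V$ with pattern isomorphic to $(S,\omega)$. Let $M\subset K_V$ be a subcomplex that is disjoint from $\Sigma$ and contains all simplices with fewer than $|S|$ classes. Then $M\cup\Sigma$ is a subcomplex, and it is equivalent relative to $M$ to $M$ with one $(|S|-1)$-handle attached.
\end{lemma}

\begin{proof}
Put $g(s,t)=\omega(s_0,s,t)\in\Lambda$, so that $dg=\omega$. Let $E$ be the flag complex on $S\times\R^N$ in which $(s,v)$ and $(t,w)$ are adjacent if $w-v+g(s,t)\in V$. The map $\pi(s,v)=v\bmod\Lambda$ is simplicial, and on each simplex it pulls $d\delta$ back to $\omega$. Call a simplex of $E$ \emph{full} if it carries all labels, and let $\partial E$ be the subcomplex of the others. Then $\pi(\partial E)\subset M$.

If two vertices of a full simplex have the same image, then they have the same label because $\omega$ is a pattern. They then coincide because $V\cap\Lambda=\{0\}$. So $\pi$ maps each full simplex bijectively onto a member of $\Sigma$. Conversely, take $\sigma\in\Sigma$ and identify its pattern with $(S,\omega)$. Then $\delta-g$ is a cocycle on $\sigma$, hence a coboundary, and this gives a full lift of $\sigma$. For a fixed identification the lift is unique up to translation by $\Lambda$.

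Let $\Gamma$ be the group of maps $(s,v)\mapsto(\alpha s,v+\lambda_s)$, with $\alpha\in\Aut(S,\omega)$ and $\lambda_s\in\Lambda$, that preserve the quantity $w-v+g(s,t)$. It is an extension of $\Aut(S,\omega)$ by $\Lambda$, and its orbits of full simplices correspond bijectively to $\Sigma$.

By averaging, there is an $\Aut(S,\omega)$-invariant $\delta_0:S^2\to V$ with $d\delta_0=\omega$. Let $\{(s,v_s)\}$ be a full simplex with $v_t-v_s+g(s,t)=\delta_0(s,t)$. By invariance, each $\gamma\in\Gamma$ sends $(s,v_s)$ to $(\alpha s,v_{\alpha s}+h(\gamma))$, where $h(\gamma)$ does not depend on $s$. The homomorphism $h:\Gamma\to\R^N$ is injective, because the points $v_s\bmod\Lambda$ are distinct. Its image contains $\Lambda$ with finite index. So $\Gamma\cong\Z^N$. The stabilizer of a simplex of $E$ is finite, so $\Gamma$ acts freely. Therefore
\[
M\cup\Sigma=M\cup_{\partial E/\Gamma}E/\Gamma .
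\]

By Lemma \ref{lem:straighten}, the equivariant label map $(E,\partial E)\to(\Delta^S,\partial\Delta^S)$ is an equivalence of pairs. Passing to Borel constructions gives
\[
(E/\Gamma,\partial E/\Gamma)\simeq(\R^N\times_\Gamma\Delta^S,\;\R^N\times_\Gamma\partial\Delta^S),
\]
a disk bundle over an $N$-torus together with its boundary.

It remains to trivialize this bundle. An automorphism exchanging $s$ and $t\ne s$ would force $\delta_0(s,t)=0$. Then $\omega(s,t,\cdot)$ would take values in $2V\cap\Lambda=\{0\}$, which is impossible. So $\Aut(S,\omega)$ has odd order. The linear action of $\Gamma$ on $\Delta^S$ is thus a sum of trivial real representations and complex characters. Every character of $\Z^N$ can be deformed to the trivial one, so the bundle is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:handles}]
Filter $R_\epsilon$ by the number of classes and apply Lemma \ref{lem:handle}. The patterns that occur are those with $\rho(\omega)<\epsilon$.

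Suppose $\epsilon<\iota$. Two points of a simplex at distance at most $2\iota-2\epsilon$ lie in the same class, since then $\|d\delta\|<2\iota$ on every triple containing them. So $|S|$ is bounded by a packing number. Also $\|\omega\|<3\epsilon$, so there are finitely many patterns.

Finally, suppose the same patterns occur at $\epsilon$ and at $\epsilon'$. For each one, the inclusion between the two pairs $(E,\partial E)$ is an equivariant equivalence, by Lemma \ref{lem:straighten}. The last statement follows from the gluing lemma, by induction on $|S|$.
\end{proof}

\section{A K\"unneth Formula for Product Metrics}\label{sec:kunneth}

Throughout this section $N\ge2$ and $W$ is admissible. By Proposition \ref{prop:reduction}(3), we must show that the simplices of $K'\smallsetminus\partial K'$ cancel. Such a simplex is a cross in every pair of coordinates. We give two arguments. The first works in all dimensions, but allows ties in only one coordinate. The second allows ties in every coordinate.

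\subsection{Cancellation by symmetrization}

\begin{prop}\label{prop:symmetrize}
If $W$ is convex and $e_j/2\notin W$ for all $j\ge2$, then $\partial K'\subset K'$ is an equivalence.
\end{prop}

\begin{proof}
Let $\sigma\in K'\smallsetminus\partial K'$. For $i\ne j$ write $\sigma=C_{ij}\cup C_{ji}$, where $C_{ij}$ is an $i$-cluster and $C_{ji}$ is a $j$-cluster. Call $i$ a \emph{leaf} if $C_{ij}$ does not depend on $j$.

\smallskip\noindent\emph{Step 1: there is a leaf $i\ne1$.}
Choose $i\ne1$ with $C_{i1}$ as large as possible. If $C_{ij}\ne C_{i1}$ for some $j$, then
\[
\sigma\smallsetminus C_{ji}\;\subset\;C_{ij}\;\subsetneq\;\sigma\smallsetminus C_{i1}\;\subset\;C_{1i}.
\]
So $\sigma=C_{ji}\cup C_{1i}$, and by uniqueness $C_{j1}=C_{ji}$. This set is larger than $C_{i1}$, a contradiction.

\smallskip\noindent\emph{Step 2: strata.}
Let $i\ne1$ be the smallest leaf, and put $C=C_{ij}$. Write points as $(y,z)$, where $y$ is the $i$-th coordinate and $z\in\T^{N-1}$. Let $Q\subset\T^{N-1}$ be the product of the territories of the clusters $C_{ji}$ for $j\ne i$. Every point of $\sigma\smallsetminus C$ has $z\in Q$. Let $F$ be the finite set of values $z\notin Q$ that occur in $\sigma$. The points with these values lie in $C$, and they include the guards of all the $C_{ji}$.

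Let $m_j$ be the number of $j$-clusters, and put $m=m_i$. A \emph{stratum} consists of all simplices with the same data $(i,m,F,Q)$. Its \emph{height} is $(\sum_jm_j,|F|)$, ordered lexicographically. We add the strata to $\partial K'$ in order of height, and show that each addition is an equivalence.

\smallskip\noindent\emph{Step 3: a model for a stratum.}
Let $S=F\sqcup\Z_m$, and represent $\Z_m$ by the integers $k$ with $|k|<m/2$. Put $\kappa(k)=k$, and $\kappa(f)=0$ for $f\in F$. Let $g(s,t)$ be the integer with $|(\kappa(t)-\kappa(s))/m+g(s,t)|<\frac12$. Put $V_f=\R\times\{f\}$ and $V_k=\R\times Q$. Let $E$ be the flag complex on $\bigsqcup_s\{s\}\times V_s$ in which $(s,y,z)$ and $(t,y',z')$ are adjacent if
\[
\big(|y'-y+g(s,t)|,\;|z-z'|\big)\in W .
\]
Here the first entry is an absolute value in $\R$, and it is placed in the $i$-th position. Regard $Q$ as a convex box. By the remark after Lemma \ref{lem:clusters}, every entry is a convex function of the two points. So the adjacency relation is convex and open.

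Reducing $y$ modulo $1$ gives a simplicial map $\pi:E\to K$. On the image of a simplex, the cocycle of each coordinate depends only on the labels. For $j\ne i$ this is Lemma \ref{lem:clusters}(2). For the coordinate $i$ we have $|y'-y+g|<\frac12$, since $e_i/2\notin W$; so the cocycle is $dg$, which is pulled back by $\kappa$ from the regular $m$-gon. It follows that in each pair of coordinates the image is covered by two clusters, one of each kind. Hence $\pi(E)\subset K'$.

Call a simplex of $E$ \emph{full} if it carries all labels in $S\smallsetminus\{0\}$, and let $\partial E$ consist of the others. A full simplex maps bijectively onto a simplex of the stratum. Conversely, number the $i$-clusters of a simplex of the stratum starting from $C$. This labels its points, and it then has a full lift, unique up to the action of $\Z$ on $y$.

The image of a simplex of $\partial E$ lies in $\partial K'$ or has smaller height. Indeed, if it meets every cluster in every coordinate, then it has the same clusters $C_{jk}$, hence the same leaves, and a smaller set $F$. So the stratum is attached to the earlier ones by a pushout along $\partial E/\Z\subset E/\Z$.

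Now $\partial E$ is the preimage of a subcomplex of $\Delta^S$ which is a cone with apex $0$. If some simplex of $E$ carries all labels, including $0$, then Lemma \ref{lem:straighten} shows that $E$ and $\partial E$ are contractible. In that case $\partial E/\Z\subset E/\Z$ is an equivalence.

\smallskip\noindent\emph{Step 4: the label $0$ can be added.}
Take a full simplex with exactly one vertex $(s,y_s,z_s)$ for each $s\ne0$. Let $s\mapsto\bar s$ fix $F$ and send $k$ to $-k$. Since $g(\bar s,\bar t)=-g(s,t)$, the mirror image $(s,-y_{\bar s},z_{\bar s})$ is also a simplex. By convexity, so is the average of the two. We may therefore assume that $y_f=0$ for all $f\in F$.

Choose $k_0\ne0$ with $|y_{k_0}|$ maximal. Replace every $z_k$ by $z_{k_0}$, and add the vertex $(0,0,z_{k_0})$. Since $g(f,k)=0$, the vector attached to a pair $(f,k)$ is now $(|y_k|,|f-z_{k_0}|)$. It is at most the old vector of the pair $(f,k_0)$. The vector of a pair $(k,k')$ of nonzero labels has not increased. The vector of $(0,k)$ is $(|y_k|,0)$, which is again at most that of $(f,k_0)$. So we have a simplex with all labels.
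\end{proof}

\subsection{Cancellation by cone points}
Write points as $(x,y,z)$, where $x,y$ are the first two coordinates. Let $\sigma=C\cup C'$ be a cross in $x,y$, and let $I,J$ be the territories of $C,C'$. With the origins of Lemma \ref{lem:clusters}, the four guards are
\[
\pL=(-a,y_\pL,z_\pL),\quad\pR=(a,y_\pR,z_\pR),\quad\pD=(x_\pD,-b,z_\pD),\quad\pU=(x_\pU,b,z_\pU),
\]
where $a,b\ge\frac14$, $x_\pD,x_\pU\in I$ and $y_\pL,y_\pR\in J$. The set $\tau=\sigma\smallsetminus(C\cap C')$ is called the \emph{arms} of $\sigma$. It is itself a cross and contains the guards. It determines $I$ and $J$, and we choose the guards once for each $\tau$. Adding or deleting points over $I\times J$ does not change the arms.

A \emph{companion} is a point that is adjacent or equal to each guard and has
\[
(x,y)\in(I\times[-b,b])\cup([-a,a]\times J).
\]
All points of $\sigma$ are companions. A \emph{cone point} is a point of $I\times J\times\{z_\pR\}$ that is adjacent or equal to every companion.

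\begin{prop}\label{prop:cone}
Suppose that $N=2$ or that $K'=K$. If every cross has a cone point, then $\partial K'\subset K'$ is an equivalence.
\end{prop}

\begin{proof}
Fix a cone point $q(\tau)$ for each set of arms $\tau$. Let $\sigma\in K'\smallsetminus\partial K'$ have arms $\tau$, and put $q=q(\tau)$. Then $\sigma\cup\{q\}$ and $\sigma\smallsetminus\{q\}$ are simplices of $K'$ with arms $\tau$. Both wind in all coordinates, because $q$ and $\pR$ have the same $z$. So $K'\smallsetminus\partial K'$ is partitioned into pairs $(\sigma,\sigma\cup\{q\})$ with $q\notin\sigma$.

Order these pairs lexicographically by $(|\tau|,|\sigma|)$. Deleting a point of $\tau$ from $\sigma\cup\{q\}$ gives a simplex of $\partial K'$ or a cross with smaller arms. Deleting a point of $\sigma\smallsetminus\tau$ gives a simplex of $\partial K'$ or a member of an earlier pair with the same arms. So $K'$ is obtained from $\partial K'$ by a well-ordered sequence of elementary expansions.
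\end{proof}

\begin{lemma}\label{lem:cone}
Every cross has a cone point in each of the following cases:
\begin{enumerate}
\item $N=2$ and $W$ is convex;
\item $W=\{s:\sum s_i<\epsilon\}$ with $\epsilon\le\frac35$;
\item $N=2$ and $W=\{s:\cos2\pi s_1+\cos2\pi s_2>-c\}$ with $c\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In the rectangle $[-a,a]\times[-b,b]$, the segments $\pL\pR$ and $\pD\pU$ meet at a point $q$, and $q\in I\times J$. A companion with $x\in I$ differs from $\pL$ and from $\pR$ by at most $\frac12$ in each coordinate of the rectangle. By convexity it is adjacent to every point of $\pL\pR$. Likewise a companion with $y\in J$ is adjacent to every point of $\pD\pU$.

(2) We show that $q=(0,0,z_\pR)$ is a cone point. Write $d_{\pL\pR}$ for the distance from $z_\pL$ to $z_\pR$, and similarly for the other pairs. Put $\eta=\frac1{10}$ and $\gamma=a+b-\frac12\ge0$. Since the guards are mutually adjacent,
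\begin{align*}
-x_\pU-y_\pR+d_{\pR\pU}&<\eta-\gamma, & -x_\pD+y_\pR+d_{\pR\pD}&<\eta-\gamma,\\
x_\pU-y_\pL+d_{\pL\pU}&<\eta-\gamma, & x_\pD+y_\pL+d_{\pL\pD}&<\eta-\gamma,
\end{align*}
and $|y_\pR-y_\pL|+d_{\pL\pR}<\eta+2a-\frac12\le\eta+2\gamma$. Adding the inequalities in either column gives $|y_\pR+y_\pL|+d_{\pL\pR}<2\eta-2\gamma$. Hence
\begin{equation}\label{eq:l1}
\max\{|y_\pL|,|y_\pR|\}+d_{\pL\pR}<\tfrac32\eta<a .
\end{equation}
Next, $-x_\pU+d_{\pR\pU}<\eta+y_\pR$, and
\[
x_\pU+d_{\pR\pU}\le x_\pU+d_{\pL\pU}+d_{\pL\pR}<\eta+y_\pL+d_{\pL\pR}.
\]
So $|x_\pU|+d_{\pR\pU}<\frac52\eta\le b$, and the same holds for $\pD$.

Let $p=(x,y,z)$ be a companion with $y\in J$. Choose $\pV\in\{\pD,\pU\}$ on the opposite side of $0$ from $y$. The $y$-distance from $p$ to $\pV$ is $|y|+b$, so
\[
d(p,q)\le d(p,\pV)-b+|x_\pV|+d_{\pR\pV}<\epsilon .
\]
If instead $x\in I$, argue in the same way with $\pV\in\{\pL,\pR\}$, using (\ref{eq:l1}).

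(3) Use radians, and write $a=\pi-\alpha$ and $b=\pi-\beta$, so that $\alpha,\beta\le\pi/2$. We show that $(0,0)$ is a cone point. By symmetry it is enough to consider a companion $(x,y)$ with $0\le x\le\pi-\alpha$ and $0\le y\le\beta$. Suppose that $\cos x+\cos y\le-c$. Then
\begin{equation}\label{eq:cl}
\cos\alpha\ge-\cos x\ge c+\cos\beta .
\end{equation}
Adjacency to $\pD$ says that $\cos(x-x_\pD)-\cos(\beta-y)>-c$. Therefore, by concavity of the cosine on $[0,\beta]$,
\[
\cos(x-x_\pD)-\cos x>\cos y+\cos(\beta-y)\ge1+\cos\beta\ge1 .
\]
The left side is at most $0$ if $-\alpha\le x_\pD\le0$, and at most $2\sin(x_\pD/2)$ if $x_\pD>0$. So $x_\pD>\pi/3$. As $x_\pD\le\alpha$, we get $\cos\beta\le\cos\alpha<\frac12$.

Adjacency of $\pU$ and $\pD$, together with (\ref{eq:cl}), now gives
\[
\cos(x_\pU-x_\pD)>1-2\cos^2\beta-c\ge1-\cos\beta-c\ge1-\cos\alpha>\tfrac12 .
\]
So $x_\pU>0$ as well. Finally, adding the adjacency inequalities for the pairs $\pL,\pD$ and $\pL,\pU$ gives
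\[
\cos(\alpha-x_\pD)+\cos(\alpha-x_\pU)+2\cos\beta\cos y_\pL<2c\le2\cos\alpha .
\]
This is impossible, because $x_\pD,x_\pU\in(0,\alpha]$ and $\cos\beta\cos y_\pL\ge0$.
\end{proof}

\subsection{The effect of pentagons}
Write $e(x)=e^{2\pi ix}$. For $N=2$ let $\Phi:K\to\C^2$ be the map that is linear on simplices and sends the vertex $(x,y)$ to $(e(x),e(y))$. Put $W^\circ=W\cap[0,\frac12)^2$.

\begin{lemma}\label{lem:kill}
Let $W$ be as in case (1) or (3) of Lemma \ref{lem:cone}, and suppose it contains $(\frac15,\frac25)$ and $(\frac25,\frac15)$. Then $H_3(B)\cong\Z$, and the map $H_3(B)\to H_3(K)$ is zero.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:circle}, $K_1$ and $K_2$ are $4$-connected. By Proposition \ref{prop:reduction} and the Mayer--Vietoris sequence, $H_3(B)\cong H_2(A_1\times A_2)\cong\Z$, naturally in $W$. We may therefore replace $W$ by $W^\circ$ and assume there are no ties. Crosses still have cone points, since in the absence of ties no point of $I$ is antipodal to a point of $[-a,a]$. So $B\subset K'$ is an equivalence.

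The set $\Phi(K')$ misses the origin. Indeed, a simplex that does not wind in some coordinate projects into an open half circle. On a cross, the linear functional
\[
\frac{\cos2\pi x}{|\cos2\pi a|}+\frac{\cos2\pi y}{|\cos2\pi b|}
\]
is positive at every vertex, since one term exceeds $1$ and the other is at least $-1$.

The map $\Phi$ sends $B^{\{1\}}$ into $\C\times\C^*$ and $B^{\{2\}}$ into $\C^*\times\C$. It restricts to an equivalence $B^\emptyset\to\C^*\times\C^*$. Comparing Mayer--Vietoris sequences, we find that $\Phi$ induces an isomorphism $H_3(K')\to H_3(\C^2\smallsetminus0)$. The five points $(k/5,2k/5)$ span a simplex of $K$ whose boundary lies in $K'$. Its image under $\Phi$ is a regular $4$-simplex centered at the origin. So its boundary generates $H_3(K')$ and vanishes in $H_3(K)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kunneth}]
Let $\epsilon\le\epsilon_3$ and $W=\{s:\|(L_is_i)_i\|_p<\epsilon\}$. This set is convex and admissible. We first check that $B\subset K'$ is an equivalence in the cases we need, using Proposition \ref{prop:reduction}(3).
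\begin{itemize}
\item If $p\ge2$, then $\epsilon\le\sqrt2L_2/3<L_2/2$. So Proposition \ref{prop:symmetrize} applies to every coordinate subtorus.
\item If $N=2$, use Proposition \ref{prop:cone} and Lemma \ref{lem:cone}(1).
\item If $p=1$, all lengths are equal and $\epsilon\le\epsilon_5$, use Proposition \ref{prop:cone} and Lemma \ref{lem:cone}(2). Here $K'=K$, as we see next.
\end{itemize}
By Lemma \ref{lem:pentagon}, $K'=K$ whenever $\epsilon\le\epsilon_5$. This proves (1).

Now let $\epsilon_5<\epsilon\le\epsilon_3$, and suppose first that $N=2$. Pentagons have no ties, so they lie in $K(W^\circ)=K_V$, where $V=\{v\in\R^2:(|v_1|,|v_2|)\in W^\circ\}$. They have one of two patterns, those of the sets $\{(k/5,\pm2k/5)\}$, and both occur. All simplices with fewer than five classes lie in $K'$. By Lemma \ref{lem:handle}, $K$ is obtained from $K'\simeq B$ by attaching two $4$-handles. In particular $H_4(K,B)\ne0$. For general $N$, the pair $(K,B)$ retracts onto the corresponding pair for $X_1\times X_2$, so again $H_4(K,B)\ne0$.

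It remains to treat the flat torus $\R^N/\Z^N$ with $\epsilon\le\sqrt2/3$. We claim that a pentagon $\sigma$ in the coordinates $1,2$ winds in no third coordinate. Suppose it winds in the coordinate $3$. It is not a pentagon in the coordinates $1,3$, since the coordinates $2$ and $3$ would then have the same cyclic triples. So $\sigma=C\cup C'$, where $C$ is one of the five clusters, say number $0$, and $C'$ is a $3$-cluster. The guards $\pD,\pU$ of $C'$ lie in $C$. Choose points $p_1,\dots,p_4\in C'$ in the other four clusters.

Projected to the coordinates $1,2$, each of the closed polygons $\pD p_1p_2p_3p_4$ and $\pU p_1p_2p_3p_4$ has length at least $\sqrt5$. In the coordinate $3$, the distances from $p_k$ to $\pD$ and to $\pU$ add up to more than $1-\epsilon$. Four of the ten edges contain a guard, and concavity of $h\mapsto\sqrt{\epsilon^2-h^2}$ gives
\[
2\sqrt5<6\epsilon+4\sqrt{\epsilon^2-(1-\epsilon)^2/4}<4.4,
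\]
which is false. So there are exactly two pentagon patterns for each pair of coordinates, and each has five classes. Lemma \ref{lem:handle} gives $N(N-1)$ handles.
\end{proof}

\section{Applications and Discussion}\label{sec:applications}

\subsection{Application: flat tori}

\begin{proof}[Proof of Corollary \ref{cor:wedge}]
By Theorem \ref{thm:kunneth}, it is enough to compute the space in Proposition \ref{prop:reduction}(2). For $\epsilon>\frac13$ the complex $K_i$ is simply connected. So $(K_i,A_i)\simeq(D^2\vee S^{2l+1},S^1)$, where the sphere is absent if $\epsilon\ge\frac12$. Let $Z\subset(D^2)^N$ be the set of points with at most one coordinate outside $S^1$. It is known \cite{GT} that
\[
Z\simeq\bigvee_{k=2}^N(S^{k+1})^{\vee(k-1)\binom Nk}.
\]
Our space is obtained from $Z$ by attaching $N$ copies of $S^{2l+1}\times\T^{N-1}$ along subtori $\T^{N-1}\subset\T^N\subset Z$. The inclusion $\T^N\subset Z$ is null-homotopic, as one sees by contracting one coordinate at a time. So each copy contributes a wedge summand
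\[
S^{2l+1}\wedge\T^{N-1}_+\simeq\bigvee_{j=0}^{N-1}(S^{2l+1+j})^{\vee\binom{N-1}j}.\qedhere
\]
\end{proof}

We can also read off the homology in the last row of Table \ref{table}.

\begin{corollary}\label{cor:homology}
For $\R^2/\Z^2$ with the $\ell^1$ metric and $\frac35<\epsilon\le\frac23$, the nonzero reduced homology groups of $R_\epsilon$ are $H_4\cong\Z$, $H_5\cong\Z^4$ and $H_6\cong\Z^2$. For the flat metric and $\frac1{\sqrt5}<\epsilon\le\frac{\sqrt2}3$, they are these three groups together with $H_{2l+1}\cong H_{2l+2}\cong\Z^2$, where $\frac l{2l+1}<\epsilon\le\frac{l+1}{2l+3}$.
\end{corollary}

\begin{proof}
The groups $H_k(K,B)$ are $\Z^2,\Z^4,\Z^2$ for $k=4,5,6$, and zero otherwise. By the previous proof, $B\simeq S^3$ in the first case. In the second case $B\simeq S^3\vee(S^{2l+1}\vee S^{2l+2})^{\vee2}$ with $l\ge4$. The map $H_4(K,B)\to H_3(B)$ is onto by Lemma \ref{lem:kill}. Now use the exact sequence of the pair.
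\end{proof}

These results agree with the machine computations in \cite[Tables 1 and 2]{AABFS}. For example, those give $(\beta_3,\beta_4)=(3,2)$ for the grid with $(n,k)=(26,10)$, and $(\beta_4,\beta_5)=(1,4)$ for $(n,k)=(11,7)$.

\subsection{Application: torus grids}

\begin{proof}[Proof of Theorem \ref{thm:grid}]
Let $G=\mathrm{VR}(T_{n,n};k)$, and give both circles length $n$. A triple that is cyclic in both coordinates has perimeter $2n>3k$. A pentagon contains a closed $5$-cycle of length $3n>5k$. So by Proposition \ref{prop:dichotomy}, every simplex of $G$ that winds twice is a cross.

We find a cone point in the grid. Here $a,b\ge n/4$, and the grid has coordinates $x\equiv a$ and $y\equiv b$ modulo $1$. Choose a grid point $q=(x_0,y_0)\in I\times J$ with $|x_0|,|y_0|\le\frac12$. For $\pV\in\{\pD,\pU\}$ we have
\[
|x_\pV|\le\min\{a-1,\tfrac n2-a\}\le\tfrac n4-\tfrac12 .
\]
Hence $|x_\pV-x_0|\le\frac n4$, while $|y_\pV-y_0|\ge\frac n4-\frac12$. Both quantities are integers, so $|x_\pV-x_0|\le|y_\pV-y_0|$. Given a companion $p$ with $y\in J$, choose $\pV$ on the opposite side of $y_0$ from $y$. Then
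\[
d(p,q)\le d(p,\pV)+|x_\pV-x_0|-|y_\pV-y_0|\le k .
\]
The case $x\in I$ is symmetric. The proof of Proposition \ref{prop:cone} now shows that $G\simeq G_x\cup G_y$, where $G_x$ and $G_y$ consist of the simplices that do not wind in $x$ and in $y$, respectively.

Let $J$ be a tame arc with endpoints in $\Z_n$, and let $J'$ be another such arc or the whole circle. The restriction of $G$ to $J'\times J$ is contractible. Indeed, since $k\ge\lfloor n/2\rfloor+1$, any two points in the same row or in consecutive rows are adjacent. So moving the top row down by one step is contiguous to the identity, and a single row spans a simplex. The same holds with the coordinates exchanged.

Let $A$ be the complex of subsets of $\Z_n$ that do not wind. By Lemma \ref{lem:cover}, $A\simeq S^1$, and the projections $G_x\to A$, $G_y\to A$ and $G_x\cap G_y\to A\times A$ are equivalences. So $G$ is the homotopy pushout of the two projections $S^1\leftarrow S^1\times S^1\to S^1$, which is $S^3$.
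\end{proof}

Neither inequality can be made weak in general. By \cite[Table 1]{AABFS}, the complexes for $(n,k)=(10,5)$ and $(10,6)$ do not have the homology of $S^3$.

\subsection{Application: time series analysis}

\begin{proof}[Proof of Theorem \ref{thm:clifford}]
Here $W=\{s:\sum_i2r_i^2(1-\cos2\pi s_i)<\epsilon^2\}$. Three angles in $[0,\pi]$ with sum $2\pi$ satisfy
\[
\cos\theta_1+\cos\theta_2+\cos\theta_3=-1-4\cos\tfrac{\theta_1}2\cos\tfrac{\theta_2}2\cos\tfrac{\theta_3}2\le-1,
\]
and the inequality persists if the angles are increased. So $W$ is admissible when $\epsilon^2\le\frac83(r_1^2+r_2^2)$.

Suppose a simplex $\sigma$ winds in the coordinates $i$ and $j$. Then there are probability vectors $u,v$ on $\sigma$ with $\sum_pu_pe(p_i)=0$ and $\sum_qv_qe(q_j)=0$. Therefore
\[
\epsilon^2>\sum_{p,q}u_pv_q\,d(p,q)^2\ge2r_i^2+2r_j^2 .
\]
So for $\epsilon^2\le2r_1^2+2r_2^2$ no simplex winds twice, and Proposition \ref{prop:reduction}(3) gives the first statement.

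Now let $N=2$, $r_1=r_2=1$ and $\epsilon^2=4+2c$ with $0\le c\le\frac23$. By Lemma \ref{lem:cone}(3), $B\subset K'$ is an equivalence. If $c>\frac12$, then Lemma \ref{lem:kill} shows that $B\subset K$ is not. It remains to show that a pentagon $\{p_k\}_{k\in\Z_5}$ can exist only if $c>\frac12$.

We claim that the convex hull of the five points $\Phi(p_k)$ contains the origin. If not, some functional $h_1+h_2$ is positive on all of them, where $h_1$ is real linear in $e(x)$ and $h_2$ is real linear in $e(y)$. The set $\{k:h_1(p_k)\le0\}$ meets every $x$-cyclic triple, so it contains two consecutive indices, say $\pm2$. The set $\{k:h_2(p_k)\le0\}$ is disjoint from it and meets every $y$-cyclic triple. So it contains two indices differing by $2$, which must be $\pm1$. Thus $h_1(p_{\pm1})>0$ and $h_2(p_{\pm2})>0$.

The triples $\{-1,1,\pm2\}$ are $x$-cyclic and have no ties. So $-e(x_{\pm2})$ is a nonnegative combination of $e(x_1)$ and $e(x_{-1})$, and the coefficients add up to at least $1$. Hence
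\[
h_2(p_{\pm2})>-h_1(p_{\pm2})\ge\min\{h_1(p_1),h_1(p_{-1})\}.
\]
In the same way, $h_1(p_{\pm1})>\min\{h_2(p_2),h_2(p_{-2})\}$. These inequalities are contradictory, which proves the claim.

Write $\sum w_k\Phi(p_k)=0$ with $w$ a probability vector. Adjacent points have inner product greater than $-c$. As in Jung's theorem,
\[
0=\Big\|\sum w_k\Phi(p_k)\Big\|^2>2\sum w_k^2-c\Big(1-\sum w_k^2\Big)\ge\frac{2-4c}5 ,
\]
so $c>\frac12$.
\end{proof}

Let $f(t)=\sum_{n=1}^Nc_ne^{i\nu_nt}$, where the $c_n$ are nonzero and the frequencies $\nu_n$ are linearly independent over $\Q$. Its sliding window embedding is
\[
SW_{d,\tau}f(t)=(f(t),f(t+\tau),\dots,f(t+d\tau))\in\C^{d+1}.
\]
Suppose that the vectors $(1,e^{i\nu_n\tau},\dots,e^{id\nu_n\tau})$ are orthogonal. By Kronecker's theorem, $SW_{d,\tau}f(\R)$ is then dense in a Clifford torus with radii $\sqrt{d+1}\,|c_n|$. The inclusion of a dense subset induces an equivalence on each $R_\epsilon$, since a finite subcomplex can be moved into that subset by a map contiguous to the inclusion. So Theorem \ref{thm:clifford} applies to these point clouds.

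In the worked example of \cite[Section 6.1]{GP} there are two frequencies and both radii equal $1$. There the Euclidean barcode is located only up to confidence regions. For the full trajectory we obtain it exactly.

\begin{corollary}
Put $a_l=2\sin\frac{\pi l}{2l+1}$, so that $a_1=\sqrt3$. Over any field, and on the range $0<\epsilon\le\sqrt5$, the Euclidean Rips barcode of the unit Clifford $2$-torus in positive dimensions consists of:
\begin{enumerate}
\item two bars $(0,\sqrt3]$ in dimension $1$, and one in dimension $2$;
\item for each $l\ge1$, two bars $(a_l,a_{l+1}]$ in dimension $2l+1$, and two in dimension $2l+2$;
\item one more bar $(\sqrt3,\sqrt5]$ in dimension $3$.
\end{enumerate}
The last bar does not continue past $\sqrt5$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:clifford} and Proposition \ref{prop:reduction}, the filtration is equivalent to $(K_1\times A_2)\cup(A_1\times K_2)$. For $\epsilon\le\sqrt3$ this is a torus. For larger $\epsilon$ it is simply connected, and $K_i\simeq S^{2l+1}$ on $(a_l,a_{l+1}]$, while $K_i$ is contractible for $\epsilon\ge2$. In the natural Mayer--Vietoris sequence, the two pieces give the bars in (2), and $H_2(A_1\times A_2)$ gives the bar in (3). The last statement is Lemma \ref{lem:kill}.
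\end{proof}

The tensor product alone would predict that the last bar ends at $\sqrt6$.

\subsection{Discussion}
We have not determined the Rips complexes of tori at all scales. Between $\epsilon_3$ and the injectivity radius, Theorem \ref{thm:handles} lists the handles, but we do not know in closed form which of them cancel. Above the injectivity radius our results stop at $\epsilon_3$. Finally, we do not know whether Theorem \ref{thm:kunneth}(1) holds for all $p<2$ and all lengths when $N\ge3$. Proposition \ref{prop:symmetrize} shows that it does as long as $\epsilon\le L_2/2$.

\end{document}
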